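\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pr}{\operatorname{Prob}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\supp}{\operatorname{supp}}

\title{Boundaries, direct products and $C^*$-simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

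\begin{document}

\begin{abstract}
We determine when the Furstenberg boundary of a product of two countable groups is a highly proximal extension of the product of their Furstenberg boundaries. This happens if and only if one of the groups is amenable.

We also show that every countable $C^*$-simple group has a free boundary on which each non-trivial normal subgroup acts minimally. It follows that a product of two non-trivial countable groups has a faithful boundary on which both groups act minimally if and only if both are $C^*$-simple. Thus the splitting theorems for Poisson boundaries of products fail for topological boundaries.
\end{abstract}

\maketitle

\section{Introduction}

The Furstenberg boundary of a connected semisimple Lie group is its full flag manifold, and its other boundaries are the partial flag manifolds \cite{Fur73}. In particular, every boundary of a product of two such groups is a product of boundaries. The measurable theory behaves in the same way for general groups. The Poisson boundary of a product of two admissible measures is the product of the Poisson boundaries, and by the factor theorem of Bader and Shalom \cite{BS}, each of its equivariant quotients is again a product.

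This paper concerns the corresponding problem for topological boundaries of discrete groups, which are the boundaries that govern $C^*$-simplicity \cite{KK,BKKO}. For discrete groups $\G$ and $\La$ there is a canonical surjection
\[
\bb\colon\partial_F(\G\times\La)\longrightarrow\partial_F\G\times\partial_F\La .
\]
If both groups are non-amenable, then $\bb$ fails to be injective for a superficial reason: its domain is extremally disconnected, and a product of two infinite compact spaces never is. This objection disappears once the product is replaced by its Gleason cover, that is, once we work up to irreducible (or highly proximal \cite{AG}) extensions.

\begin{definition*}
A $(\G\times\La)$-boundary is \emph{split} if it is a quotient of an irreducible extension of $X\times Y$, for some $\G$-boundary $X$ and some $\La$-boundary $Y$.
\end{definition*}

The topological version of the product formula is the first question below. The second asks for a very weak form of the factor theorem.

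\begin{question}\label{q1}
Is $\partial_F(\G\times\La)$ the Gleason cover of $\partial_F\G\times\partial_F\La$? Equivalently, is every $(\G\times\La)$-boundary split?
\end{question}

\begin{question}\label{q2}
Does every non-trivial $(\G\times\La)$-boundary have a non-trivial quotient on which $\G$ or $\La$ acts trivially?
\end{question}

We have not found these questions recorded or answered in print. The analogue of Question~\ref{q1} for universal minimal flows of topological groups is studied by Basso and Zucker \cite{BZ}. Our first result settles Question~\ref{q1} for all countable groups.

\begin{theorem*}[Theorem~\ref{thm:product}]
Let $\G$ and $\La$ be countable groups. Every $(\G\times\La)$-boundary is split if and only if $\G$ or $\La$ is amenable.
\end{theorem*}

The proof applies an equivariant projection from $\ell^\infty(\G\times\La)$ onto $C(\partial_F(\G\times\La))$ to a cocycle with values in a free group. The use of generic cocycles to produce proximal extensions goes back to Glasner and Weiss \cite{GW}. Our cocycle is only defined on a comeager set, where it comes from the theorem of Sullivan, Weiss and Wright \cite{SWW}. For this reason no exactness or freeness hypothesis is needed.

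Question~\ref{q2} calls for a different construction, which applies to all countable $C^*$-simple groups.

\begin{theorem*}[Theorem~\ref{thm:normal}]
Every non-trivial countable $C^*$-simple group has a free boundary action on the Cantor set for which every non-trivial normal subgroup acts minimally.
\end{theorem*}

The closest earlier result is due to Frisch, Seward and Zucker \cite{FSZ}, who constructed free actions in which prescribed infinite normal subgroups act minimally. They also constructed actions of $\G\times\F_2$ that are minimal for $\G$ and have no $\F_2$-invariant probability measure. Bernshteyn and Frisch \cite{BF} extended the first of these results to arbitrary infinite subsets. What we add is strong proximality. As in \cite{FTV,FSZ}, we impose one requirement at a time by inserting a pattern along a sparse set of markers. In place of strongly irreducible subshifts we use a weaker gluing property, which also holds for systems of linear inequalities. This lets us use the Powers averaging of Haagerup and Kennedy \cite{Haa,Ken} as a source of markers.

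For products, the hypothesis of $C^*$-simplicity is also necessary.

\begin{theorem*}[Theorem~\ref{thm:both}]
Let $\G$ and $\La$ be non-trivial countable groups. There is a faithful $(\G\times\La)$-boundary on which both $\G$ and $\La$ act minimally if and only if $\G$ and $\La$ are $C^*$-simple.
\end{theorem*}

In particular, the answer to Question~\ref{q2} is negative already for $\F_2\times\F_2$.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:product} answers Question~\ref{q1}. In Section~\ref{sec:markers} we introduce the gluing property and construct two kinds of markers. They are combined in Section~\ref{sec:normal} to prove Theorem~\ref{thm:normal}. Section~\ref{sec:both} returns to products and to Question~\ref{q2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compact spaces and extensions}
All groups are countable and discrete, and $\N=\{1,2,\dots\}$. Compact spaces are Hausdorff and non-empty, and $\pr(X)$ is the space of regular probability measures on $X$. If $q\colon\tilde X\to X$ is a continuous equivariant surjection of compact $G$-spaces, we call $X$ a \emph{quotient} of $\tilde X$, and $\tilde X$ an \emph{extension} of $X$. The extension is \emph{irreducible} if every non-empty open subset of $\tilde X$ contains $q^{-1}(U)$ for some non-empty open $U\subset X$.

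Every compact $G$-space $X$ has a unique extremally disconnected irreducible extension $\tilde X$, its \emph{Gleason cover} \cite{Gle}. The algebra $C(\tilde X)$ is the injective envelope of $C(X)$.

The next fact is \cite[Lemma 3.2]{BKKO}; see \cite[Section 2]{KS} for a complete proof.

\begin{lemma}\label{lem:semiopen}
Under a quotient map between minimal compact $G$-spaces, the image of a non-empty open set has non-empty interior. Hence preimages of dense sets are dense.
\end{lemma}

\subsection{Boundaries}
A compact $G$-space $X$ is a \emph{$G$-boundary} if it is minimal and the orbit closure of every $\nu\in\pr(X)$ contains a point mass. Equivalently,
\begin{equation}\label{eq:boundary}
\sup_{g\in G}\nu(g^{-1}V)=1\quad\text{for all $\nu\in\pr(X)$ and all non-empty open $V\subset X$.}
\end{equation}
By \eqref{eq:boundary}, quotients and irreducible extensions of boundaries are boundaries. Applying \eqref{eq:boundary} to the two marginals of a measure shows that the product of a $\G$-boundary and a $\La$-boundary is a $(\G\times\La)$-boundary.

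A boundary is \emph{non-trivial} if it has more than one point. It then has no isolated points, since a minimal space with an isolated point is finite and so carries an invariant probability measure.

The \emph{Furstenberg boundary} $\partial_FG$ is the $G$-boundary that admits a unique continuous equivariant map $\bb_X\colon\partial_FG\to X$ to each $G$-boundary $X$ \cite{Fur73}. We will use the following facts from \cite{Furm,KK,BKKO}.

\begin{theorem}\label{thm:known}
Let $G$ be a group.
\begin{enumerate}
\item[(i)] The kernel of the action on $\partial_FG$ is the largest amenable normal subgroup of $G$. In particular, $\partial_FG$ is trivial if and only if $G$ is amenable.
\item[(ii)] The space $\partial_FG$ is extremally disconnected. The stabilizer of each point is amenable, and the fixed set of each element of $G$ is open.
\item[(iii)] The group $G$ is $C^*$-simple, meaning that its reduced $C^*$-algebra is simple, if and only if it acts freely on $\partial_FG$.
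\item[(iv)] There is an equivariant unital positive map $\ell^\infty(G)\to C(\partial_FG)$. The only equivariant unital positive map from $C(\partial_FG)$ to itself is the identity.
\end{enumerate}
\end{theorem}

Here $G$ acts on functions by $(gf)(x)=f(g^{-1}x)$. The following lemma is the dynamical form of Powers averaging (cf.\ \cite{Haa,Ken}).

\begin{lemma}\label{lem:average}
Let $X$ be a $G$-boundary, $V\subset X$ a non-empty clopen set, and $\delta>0$. There is a finitely supported probability measure $\mu$ on $G$ such that $\mu(\{t:tx\in V\})>1-\delta$ for all $x\in X$.
\end{lemma}

\begin{proof}
Otherwise, the convex hull of the functions $\one_{t^{-1}V}$, $t\in G$, is disjoint from the open convex set $\{f\in C(X,\mathbb R):f>1-\delta\}$. A separating functional is bounded below on the latter set, hence positive. After normalization, it is a measure $\nu\in\pr(X)$ with $\nu(t^{-1}V)\leq1-\delta$ for all $t$. This contradicts \eqref{eq:boundary}.
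\end{proof}

\subsection{Generic orbit equivalence}
Two sequences in $\{0,1\}^\N$ are \emph{tail equivalent} if they differ in finitely many coordinates.

\begin{theorem}[\cite{SWW}]\label{thm:SWW}
Let a countable group act by homeomorphisms, with a dense orbit, on a Polish space $X_0$ without isolated points. Then there are an invariant dense $G_\delta$ set $X_1\subset X_0$ and a homeomorphism $\iota$ from $X_1$ onto a dense $G_\delta$ subset of $\{0,1\}^\N$ that carries the orbit relation to tail equivalence.
\end{theorem}

We also use the standard fact that a non-empty Polish space without isolated points contains a dense $G_\delta$ set homeomorphic to $\N^\N$ (see \cite{Kec}).

\section{The Furstenberg boundary of a product}\label{sec:product}

In this section we write
\[
G=\G\times\La,\qquad X=\partial_F\G,\qquad Y=\partial_F\La,\qquad Z=\partial_FG,
\]
and $\bb\colon Z\to X\times Y$ is the canonical map. We identify $\G$ with $\G\times\{e\}$, and denote by $\F_2$ the free group of rank two.

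We first build a cocycle for the action of $\G$ that takes all possible values on every rectangle. The space $Y$ serves only as a parameter space.

\begin{lemma}\label{lem:cocycle}
Suppose that $\G$ and $\La$ are non-amenable. There are a $\G$-invariant dense $G_\delta$ set $X'\subset X$, a dense $G_\delta$ set $Y'\subset Y$, and a locally constant map $c\colon\G\times X'\times Y'\to\F_2$ with the following properties.
\begin{enumerate}
\item[(i)] $c(\gamma'\gamma,x,y)=c(\gamma',\gamma x,y)\,c(\gamma,x,y)$ for all $\gamma,\gamma',x,y$.
\item[(ii)] For all non-empty open sets $U\subset X$ and $V\subset Y$, and all $h\in\F_2$, there are $x\in U\cap X'$, $y\in V\cap Y'$ and $\gamma\in\G$ such that $\gamma x\in U$ and $c(\gamma,x,y)=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundaries $X$ and $Y$ are non-trivial. The translates of a non-constant continuous function generate a separable invariant unital $C^*$-algebra. Hence there are non-trivial metrizable quotients $\alpha\colon X\to X_0$ and $\beta\colon Y\to Y_0$. Neither has isolated points.

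Take $X_1\subset X_0$ and $\iota$ as in Theorem~\ref{thm:SWW}. For $\gamma\in\G$ and $\xi\in X_1$, let $\Delta(\gamma,\xi)\subset\N$ be the finite set of coordinates in which $\iota(\gamma\xi)$ and $\iota(\xi)$ differ. The map $\Delta(\gamma,\cdot)$ has countably many level sets, all closed in $X_1$. By Baire's theorem, it is locally constant on a dense open subset of $X_1$. Replacing $X_1$ by the intersection of all translates of these open sets, we may assume that each $\Delta(\gamma,\cdot)$ is locally constant on $X_1$.

Choose a dense $G_\delta$ set $Y_1\subset Y_0$ and a homeomorphism $\kappa\colon Y_1\to(\F_2)^\N$. By Lemma~\ref{lem:semiopen}, the $G_\delta$ sets $X'=\alpha^{-1}(X_1)$ and $Y'=\beta^{-1}(Y_1)$ are dense. For $x\in X'$ and $y\in Y'$, write
\[
\iota(\alpha(x))=(x_n)_{n}\in\{0,1\}^\N,\qquad \kappa(\beta(y))=(y_n)_n\in(\F_2)^\N,
\]
and put $H_n(x,y)=y_1^{x_1}y_2^{x_2}\cdots y_n^{x_n}$. Define
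\[
c(\gamma,x,y)=H_n(\gamma x,y)\,H_n(x,y)^{-1},
\]
where $n$ is any integer with $\Delta(\gamma,\alpha(x))\subset\{1,\dots,n\}$. The result does not depend on $n$, since any additional letters cancel. The map $c$ is locally constant, and (i) follows by taking $n$ large.

Now let $U$, $V$ and $h$ be as in (ii). By Lemma~\ref{lem:semiopen}, $\beta(V)$ has non-empty interior. Thus there are $k\geq1$ and $a_1,\dots,a_k\in\F_2$ such that every sequence in $(\F_2)^\N$ beginning with $a_1,\dots,a_k$ equals $(y_n)_n$ for some $y\in V\cap Y'$.

Fix $x\in U\cap X'$. The set $\alpha(\G x\cap U)$ is dense in $\alpha(U)$, which has non-empty interior, so it is infinite. Only finitely many sequences agree with $(x_n)_n$ beyond the $k$-th coordinate. Hence there is $\gamma\in\G$ such that $\gamma x\in U$ and $\Delta(\gamma,\alpha(x))$ has a largest element $n>k$. For all $y\in Y'$,
\[
c(\gamma,x,y)=H_{n-1}(\gamma x,y)\;y_n^{\pm1}\;H_{n-1}(x,y)^{-1},
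\]
with a sign that does not depend on $y$. Prescribe $y_i=a_i$ for $i\leq k$, and choose $y_i$ arbitrarily for $k<i<n$. There is then a value of $y_n$ for which this product equals $h$, and these coordinates are realized by some $y\in V\cap Y'$.
\end{proof}

By a \emph{mean} on $\F_2$ we understand a state on $\ell^\infty(\F_2)$. The next lemma shows that $c$ has an equivariant field of means over $Z$. It uses the argument of \cite{KK,BKKO} that combines rigidity with multiplicative domains.

\begin{lemma}\label{lem:means}
Let $X'$, $Y'$ and $c$ be as in Lemma~\ref{lem:cocycle}. There is a weak* continuous family $(m_z)_{z\in Z}$ of means on $\F_2$ such that
\[
m_{\gamma z}(f)=m_z(h^{-1}f),\qquad\text{where } h=c(\gamma,\bb(z)),
\]
for all $\gamma\in\G$, $f\in\ell^\infty(\F_2)$ and $z\in\bb^{-1}(X'\times Y')$.
\end{lemma}

\begin{proof}
Choose $x_*\in X'$ and, by Baire's theorem, $y_*\in\bigcap_{\lambda\in\La}\lambda Y'$. Fix $z_*\in Z$ with $\bb(z_*)=(x_*,y_*)$. Then $\bb(gz_*)\in X'\times Y'$ for all $g\in G$. Define $\sigma\colon G\to\F_2$ by $\sigma(\gamma,\lambda)=c(\gamma,x_*,\lambda y_*)$. The cocycle identity gives
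\begin{equation}\label{eq:sigma}
\sigma(\gamma g)=c(\gamma,\bb(gz_*))\,\sigma(g)\qquad(\gamma\in\G,\ g\in G).
\end{equation}

Let $\psi\colon\ell^\infty(G)\to C(Z)$ be as in Theorem~\ref{thm:known}(iv), and put
\[
m_z(f)=\psi(f\circ\sigma)(z).
\]
This is a weak* continuous family of means.

Fix $\gamma$, $f$, $z$ and $h$ as in the statement. Choose a clopen neighborhood $O$ of $z$ such that $c(\gamma,\bb(\cdot))=h$ on $O\cap\bb^{-1}(X'\times Y')$, and let $R=\{g\in G:gz_*\in O\}$. Evaluation along the orbit of $z_*$ is an equivariant unital positive map $C(Z)\to\ell^\infty(G)$. Its composition with $\psi$ is the identity, so $\psi(\one_R)=\one_O$. The state $\delta_z\circ\psi$ therefore takes the same value on any two functions that agree on $R$.

By \eqref{eq:sigma}, the functions $\gamma^{-1}(f\circ\sigma)$ and $(h^{-1}f)\circ\sigma$ agree on $R$. Hence
\[
m_{\gamma z}(f)=\psi\bigl(\gamma^{-1}(f\circ\sigma)\bigr)(z)=\psi\bigl((h^{-1}f)\circ\sigma\bigr)(z)=m_z(h^{-1}f).\qedhere
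\]
\end{proof}

We can now answer Question~\ref{q1}.

\begin{theorem}\label{thm:product}
For countable groups $\G$ and $\La$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\G$ or $\La$ is amenable;
\item[(ii)] $\bb\colon\partial_F(\G\times\La)\to\partial_F\G\times\partial_F\La$ is a homeomorphism;
\item[(iii)] every $(\G\times\La)$-boundary is split;
\item[(iv)] every metrizable $(\G\times\La)$-boundary is split;
\item[(v)] $\bb$ is irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii): Suppose that $\La$ is amenable. Then $Y$ is a point and $\La$ acts trivially on $Z$. Thus $Z$ is a $\G$-boundary, and so a quotient of $X$. By uniqueness of equivariant maps out of $X$ and $Z$, this quotient map is inverse to $\bb$.

(ii)$\implies$(iii)$\implies$(iv): Every $G$-boundary is a quotient of $Z$.

(iv)$\implies$(v): Let $O\subset Z$ be non-empty and clopen. The translates of $\one_O$ generate a separable $C^*$-algebra, so $O=\bb_{Z_0}^{-1}(O_0)$ for a metrizable boundary $Z_0$ and a non-empty open set $O_0\subset Z_0$. By assumption there are a quotient map $\pi\colon\tilde Z\to Z_0$ and an irreducible extension $q\colon\tilde Z\to X_2\times Y_2$ of a product of boundaries. Choose a non-empty open set $O_2\subset X_2\times Y_2$ with $q^{-1}(O_2)\subset\pi^{-1}(O_0)$. Since $\tilde Z$ is a boundary, uniqueness gives
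\[
\bb_{Z_0}=\pi\circ\bb_{\tilde Z}\qquad\text{and}\qquad q\circ\bb_{\tilde Z}=(\bb_{X_2}\times\bb_{Y_2})\circ\bb .
\]
Hence $O$ contains the preimage under $\bb$ of the non-empty open set $(\bb_{X_2}\times\bb_{Y_2})^{-1}(O_2)$.

(v)$\implies$(i): Suppose that $\bb$ is irreducible and that both groups are non-amenable. Take $c$ and $(m_z)$ from Lemmas~\ref{lem:cocycle} and~\ref{lem:means}, and fix $z_1\in Z$. Since $\F_2$ has no invariant mean, there are $f\in\ell^\infty(\F_2)$ and $h\in\F_2$ with $m_{z_1}(f)\neq m_{z_1}(h^{-1}f)$. By continuity, $z_1$ has an open neighborhood $O$ such that
\begin{equation}\label{eq:apart}
m_{z'}(f)\neq m_z(h^{-1}f)\qquad\text{for all }z,z'\in O.
\end{equation}
By irreducibility, $O$ contains $\bb^{-1}(U\times V)$ for some non-empty open sets $U\subset X$ and $V\subset Y$. Take $x$, $y$ and $\gamma$ as in Lemma~\ref{lem:cocycle}(ii), and choose $z\in\bb^{-1}(x,y)$. Both $z$ and $\gamma z$ lie in $O$, and $m_{\gamma z}(f)=m_z(h^{-1}f)$. This contradicts \eqref{eq:apart}.
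\end{proof}

In terms of operator algebras, equivariant injectivity is lost on forming the tensor product, and passing to the injective envelope does not restore it.

\begin{corollary}
If $\G$ and $\La$ are non-amenable, then there is no $(\G\times\La)$-equivariant unital positive map from $\ell^\infty(\G\times\La)$ to the injective envelope of $C(\partial_F\G)\otimes C(\partial_F\La)$.
\end{corollary}

\begin{proof}
This envelope is $C(\tilde Z)$, where $\tilde Z$ is the Gleason cover of $X\times Y$. Since $C(Z)$ embeds equivariantly in $\ell^\infty(G)$, such a map would give a continuous equivariant map $\tilde Z\to\pr(Z)$. Its image is minimal, and hence is the set of point masses. Then $Z$ is a quotient of $\tilde Z$, so every $G$-boundary is split. This contradicts Theorem~\ref{thm:product}.
\end{proof}

\section{Pliable sequences and markers}\label{sec:markers}

In this section and the next, $G$ is an arbitrary countable group.

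\subsection{Pliable sequences}
Let $A$ be a set, possibly infinite and carrying no topology. The group $G$ acts on $A^G$ by $(gw)(h)=w(hg)$. A subset $U\subset A^G$ is \emph{local} if there is a finite set $K\subset G$ such that membership of $w$ in $U$ depends only on $w|_K$. A set of the form $\bigcap_{g\in G}gU$, with $U$ local, is said to be of \emph{finite type}.

A \emph{block map} is a map $\Phi\colon A^G\to B^G$ of the form $\Phi(w)(g)=\varphi((gw)|_K)$, where $K$ is finite and $\varphi\colon A^K\to B$ is any function. Block maps are equivariant and closed under composition, and they pull local sets back to local sets.

\begin{definition}\label{def:pliable}
A decreasing sequence $W_1\supset W_2\supset\cdots$ of non-empty subsets of $A^G$ of finite type is \emph{pliable} if the following holds. For every $k$ and every finite $F\subset G$, there is a finite set $D\supset F$ such that, for all $p,w\in W_{k+1}$, some $w'\in W_k$ agrees with $p$ on $F$ and with $w$ outside $D$.
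\end{definition}

If $(W_k)$ and $(M_k)$ are pliable, then so are $(W_{k+1})$ and $(W_k\times M_k)$.

\begin{example}\label{ex:col}
Let $E\subset G\setminus\{e\}$ be finite and symmetric, and let
\[
\Col(E)=\bigl\{u\in\{0,\dots,|E|\}^G: u(g)\neq u(sg)\text{ for all }g\in G,\ s\in E\bigr\}.
\]
These are the proper colorings of a graph of degree $|E|$ by $|E|+1$ colors, so every proper partial coloring extends greedily. The constant sequence $\Col(E)$ is therefore pliable, with $D=F\cup EF$.
\end{example}

\begin{definition}
Let $M\subset B^G$ be invariant, and let $S\subset G$ be a finite symmetric set containing $e$. An \emph{$S$-marker} for $M$ is a local set $U\subset B^G$ such that $su\notin U$ whenever $u\in M\cap U$ and $s\in S\setminus\{e\}$.
\end{definition}

Pliability allows a pattern to be inserted at all occurrences of a marker at once.

\begin{lemma}\label{lem:insert}
Let $(W_k)$ be a pliable sequence in $A^G$, and let $V\subset A^G$ be a local set that meets $W_2$. There is a finite symmetric set $S\ni e$ with the following property. For every invariant set $M\subset B^G$ and every $S$-marker $U$ for $M$, there is a block map $I\colon A^G\times B^G\to A^G$ such that
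\[
I(W_2\times M)\subset W_1\qquad\text{and}\qquad I\bigl(W_2\times(M\cap U)\bigr)\subset V.
\]
\end{lemma}

\begin{proof}
Fix $p\in V\cap W_2$ and a finite set $F\ni e$ that determines membership in $V$. Take $D$ from Definition~\ref{def:pliable} with $k=1$. Choose a finite set $K\ni e$ such that $W_1$ is defined by a condition on the restrictions $(hw)|_K$, $h\in G$. Put
\[
Q=KK^{-1}D,\qquad S=Q^{-1}Q.
\]
For each $a\in A^Q$ that is the restriction of an element of $W_2$, pliability gives $w_a\in W_1$ that agrees with $p$ on $F$ and with $a$ on $Q\setminus D$.

Let $w\in W_2$ and $u\in M$, and put $R=\{g:gu\in U\}$. Since $U$ is an $S$-marker, the sets $Qg$, $g\in R$, are pairwise disjoint. Define
\[
I(w,u)(h)=
\begin{cases}
w_a(d),&\text{if $h=dg$ with $d\in Q$, $g\in R$, and $a=(gw)|_Q$},\\
w(h),&\text{if $h\notin QR$}.
\end{cases}
\]
This value depends only on the restriction of $(hw,hu)$ to a fixed finite set. Thus $I$ extends to a block map.

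We check the condition defining $W_1$ on each set $Kh$. If $Kh$ is disjoint from $DR$, then $I(w,u)$ agrees on $Kh$ with $w\in W_1$. If $Kh$ meets $Dg$ for some $g\in R$, then $Kh\subset Qg$, and $I(w,u)$ agrees on $Kh$ with $g^{-1}w_a\in W_1$, where $a=(gw)|_Q$. Hence $I(w,u)\in W_1$.

Finally, if $u\in U$, then $e\in R$. In that case $I(w,u)$ agrees with $p$ on $F$, and so belongs to $V$.
\end{proof}

\subsection{Markers along a normal subgroup}
The first kind of marker is met by every orbit of a given normal subgroup. Markers with this property are also used in \cite{FSZ}.

\begin{lemma}\label{lem:normalmarker}
Let $N$ be an infinite normal subgroup of $G$, and let $S\ni e$ be finite and symmetric. There are a pliable sequence $(M_k)$, an $S$-marker $U$ for $M_1$, and a finite set $T\subset N$ such that $Tu\cap U\neq\emptyset$ for every $u\in M_1$.
\end{lemma}

\begin{proof}
Choose a finite set $P\subset N$ with $|P|>|S|$, and put
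\[
L=\bigcup_{s\in S}sPP^{-1}s^{-1}\subset N,\qquad E=(S\cup L)\setminus\{e\},\qquad T=LP.
\]
Let $M_k=\Col(E)$ for all $k$. For $0\leq i\leq|E|$, let $C_i=\{u:u(e)=i\}$, and define local sets recursively by
\[
U_i=C_i\setminus\bigcup_{j<i}EU_j,\qquad U=\bigcup_iU_i.
\]
If $u\in M_1$ and $s\in E$, then $u$ and $su$ lie in different sets $C_i$. By construction they do not both lie in $U$. In particular, $U$ is an $S$-marker. Also by construction, $M_1\subset U\cup EU$.

Fix $u\in M_1$. For each $a\in P$, there is $s_a\in S\cup L$ with $s_aau\in U$. Suppose that all the $s_a$ lie in $S$. Then $s_a=s_{a'}=s$ for two distinct elements $a,a'\in P$. The element $sa'a^{-1}s^{-1}\in E$ sends $sau\in U$ to $sa'u\in U$, which is impossible. Hence some $s_a$ lies in $L$, and then $s_aa\in T$.
\end{proof}

\subsection{Markers from a free boundary}
The second kind of marker is met with high probability by every point. Its construction is where $C^*$-simplicity is essential, and it is the reason that Definition~\ref{def:pliable} allows the index to drop.

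\begin{lemma}\label{lem:powersmarker}
Suppose that $G$ is $C^*$-simple. Let $S\ni e$ be finite and symmetric, and let $0<\eps\leq1$. There are a pliable sequence $(M_k)$, an $S$-marker $U$ for $M_1$, and a finitely supported probability measure $\mu$ on $G$ such that
\[
\mu(\{t:tu\in U\})\geq1-\eps\qquad\text{for every }u\in M_1.
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps/6$ and $\delta_k=2^{-k}\delta$. Since $G$ acts freely on $\partial_FG$, there is a non-empty clopen set $V\subset\partial_FG$ with $sV\cap V=\emptyset$ for all $s\in S\setminus\{e\}$. Take $\mu$ from Lemma~\ref{lem:average}. Let $M_k$ be the set of all $u\in[0,1]^G$ such that
\begin{equation}\label{eq:ineq}
u(g)+u(sg)\leq1+\delta_k\qquad\text{and}\qquad\sum_t\mu(t)u(tg)\geq1-\delta-\delta_k
\end{equation}
for all $g\in G$ and $s\in S\setminus\{e\}$. These sets are convex, decreasing and of finite type. They contain the function $g\mapsto\one_V(gx)$ for each $x\in\partial_FG$.

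Let $U=\{u:u(e)>2/3\}$. Since $1+\delta_1<4/3$, this is an $S$-marker for $M_1$. For $u\in M_1$, Markov's inequality gives
\[
\mu(\{t:tu\notin U\})\leq3\sum_t\mu(t)(1-u(t))\leq6\delta=\eps .
\]

It remains to prove pliability. Fix $k$ and a finite set $F$. Let $K=S\cup\supp\mu$, and let $d$ be the path distance, possibly infinite, in the locally finite graph with edges $\{g,tg\}$ for $g\in G$ and $t\in K$. The function
\[
\theta(g)=\max\{0,\,1-\delta_{k+1}d(g,F)\}
\]
has finite support $D$ and equals $1$ on $F$. It satisfies $|\theta(tg)-\theta(g)|\leq\delta_{k+1}$ for $t\in K$.

Given $p,w\in M_{k+1}$, put $w'=\theta p+(1-\theta)w$. Then $w'$ agrees with $p$ on $F$ and with $w$ outside $D$. Fix $g\in G$. By convexity, the function $v=\theta(g)p+(1-\theta(g))w$ belongs to $M_{k+1}$. Moreover,
\[
w'(g)=v(g)\qquad\text{and}\qquad|w'(tg)-v(tg)|\leq\delta_{k+1}\quad(t\in K).
\]
Since $2\delta_{k+1}=\delta_k$, it follows that $w'$ satisfies \eqref{eq:ineq} at $g$. Thus $w'\in M_k$.
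\end{proof}

\section{Minimal actions of normal subgroups}\label{sec:normal}

Let $\Sigma=(\{0,1,2\}^\N)^G$, with the product topology and the shift action. We write $z(g)_n$ for the coordinates of $z\in\Sigma$. A clopen subset of $\Sigma$ depends on finitely many coordinates, and in particular is local.

\begin{definition}
A clopen set $O\subset\Sigma$ is \emph{admissible} if there are a pliable sequence $(W_k)$ and a block map $\Phi$ with values in $\Sigma$ such that $\Phi(W_1)\subset O$.
\end{definition}

The set $\Sigma$ is admissible, as one sees by using a one-letter alphabet. If $O$ is admissible, then $\bigcap_{g\in G}gO$ is non-empty, since it contains $\Phi(W_1)$. The next proposition shows that each of our requirements can be met by shrinking an admissible set.

\begin{proposition}\label{prop:step}
Let $G$ be $C^*$-simple, let $O\subset\Sigma$ be admissible, and let $V\subset\Sigma$ be clopen.
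\begin{enumerate}
\item[(i)] For every $s\in G\setminus\{e\}$, there is an admissible set $O'\subset O$ that contains no fixed point of $s$.
\item[(ii)] Let $N$ be an infinite normal subgroup. Either $O\setminus V$ is admissible, or there is a finite set $T\subset N$ such that $\{z\in O:Tz\cap V\neq\emptyset\}$ is admissible.
\item[(iii)] Let $0<\eps\leq1$. Either $O\setminus V$ is admissible, or there is a finitely supported probability measure $\mu$ on $G$ such that $\{z\in O:\mu(\{t:tz\in V\})\geq1-\eps\}$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(W_k)$ and $\Phi$ witness that $O$ is admissible.

(i) Choose $n$ such that $O$ does not depend on any of the coordinates $z(g)_n$, $g\in G$. The sequence $W_k\times\Col(\{s,s^{-1}\})$ is pliable. Let $\Phi'(w,u)$ be obtained from $\Phi(w)$ by replacing the coordinate $\Phi(w)(g)_n$ with $u(g)$, for every $g$. This block map shows that $O'=\{z\in O:z(e)_n\neq z(s)_n\}$ is admissible.

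(ii) and (iii) If $\Phi(W_2)\cap V=\emptyset$, then the pliable sequence $(W_{k+1})$ shows that $O\setminus V$ is admissible.

Otherwise, apply Lemma~\ref{lem:insert} to the local set $\Phi^{-1}(V)$ to obtain $S$. For this $S$, take $(M_k)$, $U$ and $T$ from Lemma~\ref{lem:normalmarker} in case (ii). In case (iii), take $(M_k)$, $U$ and $\mu$ from Lemma~\ref{lem:powersmarker}. Let $I$ be the block map that Lemma~\ref{lem:insert} provides for $M_1$ and $U$, and put
\[
W'_k=W_{k+1}\times M_k,\qquad\Phi'=\Phi\circ I.
\]
The sequence $(W_k')$ is pliable, and $\Phi'(W_1')\subset\Phi(W_1)\subset O$. For $(w,u)\in W_1'$ and $t\in G$,
\[
tu\in U\quad\implies\quad t\,\Phi'(w,u)=\Phi(I(tw,tu))\in V.
\]
Hence $\Phi'(W_1')$ lies in the clopen set described in (ii) or (iii), respectively.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $G$ be a non-trivial countable $C^*$-simple group. There is a free $G$-boundary, homeomorphic to the Cantor set, on which every non-trivial normal subgroup of $G$ acts minimally.
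\end{theorem}

\begin{proof}
By Theorem~\ref{thm:known}(i) and (iii), every non-trivial normal subgroup of $G$ is infinite. Let $\mathcal N$ be the countable set of normal closures of non-trivial elements. Enumerate in a single sequence:
\begin{itemize}
\item the elements $s\in G\setminus\{e\}$;
\item the pairs $(V,N)$ with $V\subset\Sigma$ clopen and $N\in\mathcal N$;
\item the pairs $(V,1/m)$ with $V\subset\Sigma$ clopen and $m\in\N$.
\end{itemize}
Starting from $O_0=\Sigma$, apply the corresponding part of Proposition~\ref{prop:step} to each item in turn. This gives a decreasing sequence of admissible sets $O_n$. By compactness, the closed invariant set
\[
Z=\bigcap_{n}\bigcap_{g\in G}gO_n
\]
is non-empty. The items of the first kind ensure that $G$ acts freely on $Z$.

Let $V\subset\Sigma$ be a clopen set that meets $Z$. No $O_n$ is disjoint from $V$, so the second alternative was used at every step involving $V$. Consequently, $Nz$ meets $V$ for all $N\in\mathcal N$ and $z\in Z$. Every non-trivial normal subgroup contains a member of $\mathcal N$, and therefore acts minimally.

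Similarly, for each $m$ there is a finitely supported probability measure $\mu$ such that $\mu(\{t:tz\in V\})\geq1-1/m$ for all $z\in Z$. Integrating against any $\nu\in\pr(Z)$ gives
\[
\sum_t\mu(t)\,\nu(Z\cap t^{-1}V)\geq1-\frac1m .
\]
Thus \eqref{eq:boundary} holds, and $Z$ is a boundary. It is non-trivial, metrizable and totally disconnected, and hence a Cantor set.
\end{proof}

\section{Commuting minimal actions}\label{sec:both}

We return to a product $\G\times\La$, and begin with the converse direction. The argument is the usual one for comparing amenable uniformly recurrent subgroups with stabilizers of boundary points (cf.\ \cite{Ken,LM}).

\begin{proposition}\label{prop:converse}
Let $Z$ be a $(\G\times\La)$-boundary on which $\G$ acts faithfully and $\La$ acts minimally. Then $\G$ is $C^*$-simple.
\end{proposition}

\begin{proof}
Let $\La$ act trivially on $\partial_F\G$, and consider the $(\G\times\La)$-invariant set
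\[
C=\{(x,\nu)\in\partial_F\G\times\pr(Z):\gamma\nu=\nu\text{ for all }\gamma\in\G_x\},
\]
where $\G_x$ is the stabilizer of $x$. By Theorem~\ref{thm:known}(ii), stabilizers are amenable, so $C$ is non-empty. Fixed sets in $\partial_F\G$ are open, so $C$ is closed. Since $Z$ is a boundary, $C$ contains a pair $(x,\delta_z)$.

Each $\gamma\in\G_x$ then has a non-empty fixed set in $Z$. This set is closed and $\La$-invariant, and hence is all of $Z$. By faithfulness, $\G_x$ is trivial. Thus the fixed set in $\partial_F\G$ of a non-trivial element is an open set that misses the dense orbit $\G x$. So $\G$ acts freely on $\partial_F\G$.
\end{proof}

\begin{theorem}\label{thm:both}
For non-trivial countable groups $\G$ and $\La$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\G$ and $\La$ are $C^*$-simple;
\item[(ii)] there is a free boundary action of $\G\times\La$ on the Cantor set for which both $\G$ and $\La$ act minimally;
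\item[(iii)] there is a faithful $(\G\times\La)$-boundary on which both $\G$ and $\La$ act minimally.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii): The group $\G\times\La$ acts freely on $\partial_F\G\times\partial_F\La$, and hence on its extension $\partial_F(\G\times\La)$. So it is $C^*$-simple, and Theorem~\ref{thm:normal} applies.

(ii)$\implies$(iii): A free action is faithful.

(iii)$\implies$(i): Apply Proposition~\ref{prop:converse} to each of the two groups.
\end{proof}

Without faithfulness, the characterization takes the following form.

\begin{corollary}\label{cor:quotients}
Let $\G$ and $\La$ be countable groups. There is a non-trivial $(\G\times\La)$-boundary on which both groups act minimally if and only if each of them has a non-trivial $C^*$-simple quotient. In that case the answer to Question~\ref{q2} is negative.
\end{corollary}

\begin{proof}
Given such quotient groups, apply Theorem~\ref{thm:both} to their product. Conversely, given such a boundary, the images of $\G$ and $\La$ in its homeomorphism group are non-trivial, and they are $C^*$-simple by Proposition~\ref{prop:converse}. For the last assertion, minimality passes to quotients, so a quotient on which one of the groups acts trivially is a point.
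\end{proof}

\begin{remark}
Groups without non-trivial $C^*$-simple quotients are called amenablish by Ivanov and Omland \cite{IO}. Le Boudec's non-amenable simple groups that are not $C^*$-simple \cite{LB} are examples. The conditions in Theorem~\ref{thm:product} and Corollary~\ref{cor:quotients} are therefore different. A product of two such groups has non-split boundaries, but no non-trivial boundary on which both groups act minimally.
\end{remark}

We finish by relating the two constructions: the Cantor boundaries in Theorem~\ref{thm:both} are never split.

\begin{proposition}
Let $Z$ be a metrizable split $(\G\times\La)$-boundary on which $\G$ acts minimally. Then $\La$ acts trivially on $Z$.
\end{proposition}

\begin{proof}
Let $q\colon\tilde Z\to X\times Y$ be an irreducible extension of a product of boundaries, and let $\pi\colon\tilde Z\to Z$ be a quotient map. By irreducibility, we can choose recursively non-empty open sets $U_n\subset X$ and $V_n\subset Y$ such that $\overline{V_{n+1}}\subset V_n$ and $\pi(q^{-1}(U_n\times V_n))$ has diameter at most $1/n$. Take $y\in\bigcap_nV_n$. The set $\pi(q^{-1}(X\times\{y\}))$ is non-empty, closed and $\G$-invariant, so it equals $Z$.

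Let $z\in Z$ and $\lambda\in\La$. Lift $z$ and $\lambda z$ to points of $\tilde Z$ lying over $(x,y)$ and $(x',y)$, for some $x,x'\in X$. By \eqref{eq:boundary}, there are $\gamma_n\in\G$ with $\gamma_nx,\gamma_nx'\in U_n$. The distance between $\gamma_nz$ and $\lambda\gamma_nz$ is then at most $1/n$, so $\lambda$ fixes every cluster point of $(\gamma_nz)$. The fixed set of $\lambda$ is closed and $\G$-invariant, and hence equals $Z$.
\end{proof}

\begin{thebibliography}{BKKO17}

\bibitem[AG77]{AG} J. Auslander and S. Glasner, \emph{Distal and highly proximal extensions of minimal flows}, Indiana Univ. Math. J. \textbf{26} (1977).

\bibitem[BS06]{BS} U. Bader and Y. Shalom, \emph{Factor and normal subgroup theorems for lattices in products of groups}, Invent. Math. \textbf{163} (2006).

\bibitem[BZ]{BZ} G. Basso and A. Zucker, \emph{Topological groups with tractable minimal dynamics}, preprint.

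\bibitem[BF]{BF} A. Bernshteyn and J. Frisch, \emph{Flows with minimal subdynamics}, preprint.

\bibitem[BKKO17]{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017).

\bibitem[FSZ24]{FSZ} J. Frisch, B. Seward and A. Zucker, \emph{Minimal subdynamics and minimal flows without characteristic measures}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[FTV19]{FTV} J. Frisch, O. Tamuz and P. Vahidi Ferdowsi, \emph{Strong amenability and the infinite conjugacy class property}, Invent. Math. \textbf{218} (2019).

\bibitem[Fur03]{Furm} A. Furman, \emph{On minimal strongly proximal actions of locally compact groups}, Israel J. Math. \textbf{136} (2003).

\bibitem[Fur73]{Fur73} H. Furstenberg, \emph{Boundary theory and stochastic processes on homogeneous spaces}, Proc. Sympos. Pure Math. \textbf{26}, Amer. Math. Soc., 1973.

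\bibitem[GW79]{GW} S. Glasner and B. Weiss, \emph{On the construction of minimal skew products}, Israel J. Math. \textbf{34} (1979).

\bibitem[Gle58]{Gle} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958).

\bibitem[Haa16]{Haa} U. Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, Abel Symp. \textbf{12}, Springer, 2016.

\bibitem[IO17]{IO} N. A. Ivanov and T. Omland, \emph{$C^*$-simplicity of free products with amalgamation and radical classes of groups}, J. Funct. Anal. \textbf{272} (2017).

\bibitem[KK17]{KK} M. Kalantar and M. Kennedy, \emph{Boundaries of reduced $C^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017).

\bibitem[KS22]{KS} M. Kalantar and E. Scarparo, \emph{Boundary maps, germs and quasi-regular representations}, Adv. Math. \textbf{394} (2022).

\bibitem[Kec95]{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. \textbf{156}, Springer, 1995.

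\bibitem[Ken20]{Ken} M. Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020).

\bibitem[LB17]{LB} A. Le Boudec, \emph{$C^*$-simplicity and the amenable radical}, Invent. Math. \textbf{209} (2017).

\bibitem[LM18]{LM} A. Le Boudec and N. Matte Bon, \emph{Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018).

\bibitem[SWW86]{SWW} D. Sullivan, B. Weiss and J. D. M. Wright, \emph{Generic dynamics and monotone complete $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{295} (1986).

\end{thebibliography}

\end{document}
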